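\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\bb}{\mathbf{b}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BO}{\mathbb{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ul}{\underline}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Skew}{\operatorname{Skew}}
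\newcommand{\Herm}{\operatorname{Herm}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\det}{\operatorname{det}}
\newcommand{\FF}[2]{F^l_\ep\!\left(\begin{matrix}#1\\#2\end{matrix};f;z\right)}

\title{Weighted Bergman Inner Products on Bounded Symmetric Domains\\ via the Identities of Cayley and Bol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A symmetric pair of holomorphic type splits the ambient space of a bounded symmetric domain as $\fp^+=\fp^+_1\oplus\fp^+_2$. Nakahama evaluated the weighted Bergman inner product $\langle F(x_2),{\rm e}^{(x|\overline z)}\rangle_\lambda$ for several families of polynomials $F$ on $\fp^+_2$, and so obtained explicit symmetry breaking operators. We give short proofs of his two main theorems in their full generality. For non-simple $\fp^+_2$, we use the Cayley identity and the addition formula for the generic norm. For simple $\fp^+_2$, Bol's identity gives a second Rodrigues formula at infinitely many values of $\lambda$. Its Taylor expansion is the required hypergeometric polynomial, and the general case follows by rational interpolation.

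\medskip
\noindent\emph{Key words:} weighted Bergman spaces; symmetry breaking operators; Jordan algebras; Rodrigues formula; Jack polynomials

\noindent\emph{2020 Mathematics Subject Classification:} 22E45; 43A85; 17C30; 33C67
\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this article is to simplify the proofs of the two main theorems of Nakahama \cite[Theorems 5.1 and 6.3]{N1}, which evaluate certain weighted Bergman inner products in closed form.

Let $D\simeq G/K$ be an irreducible bounded symmetric domain in a Jordan triple system $\fp^+$ of rank $r$, dimension $n$ and genus $p$, with generic norm $h$. For $\Re\lambda>p-1$ we put
\[
\langle f,g\rangle_\lambda:=C_\lambda\int_D f(x)\overline{g(x)}\,h(x,\overline x)^{\lambda-p}\,{\rm d}x,\qquad \langle 1,1\rangle_\lambda=1.
\]
For real $\lambda$ this is the inner product of a holomorphic discrete series representation of scalar type. A symmetric subgroup $G_1\subset G$ of holomorphic type corresponds to an involution $\sigma$ of $\fp^+$, with eigenspaces $\fp^+_1=(\fp^+)^\sigma$ and $\fp^+_2=(\fp^+)^{-\sigma}$. The restriction of the representation to $G_1$ is multiplicity-free, and its summands are indexed by the irreducible components of the space $\cP(\fp^+_2)$ of polynomials on $\fp^+_2$ (Kobayashi \cite{K}). The symbols of the symmetry breaking operators onto these summands are given by the polynomials
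\begin{equation}\label{aim}
\big\langle F(x_2),{\rm e}^{(x|\overline z)}\big\rangle_{\lambda,x},\qquad F\in\cP(\fp^+_2),\quad z\in\fp^+.
\end{equation}

Special cases of these operators were found by Juhl \cite{Ju}, Ibukiyama--Kuzumaki--Ochiai \cite{IKO} and Kobayashi--Pevzner \cite{KP}. In \cite{N1}, \eqref{aim} is computed in two situations. In the first, $\fp^+_2=\fp^+_{11}\oplus\fp^+_{22}$ and $F$ is a power of the determinant of $\fp^+_{11}$ times any polynomial on $\fp^+_{22}$. In the second, $\fp^+_2$ is simple, $\fp^+$ and $\fp^+_2$ are of tube type, and $F$ is a power of the determinant of $\fp^+_2$ times a polynomial of type $(l,0,\dots,0)$ or $(1,\dots,1,0,\dots,0)$. The sequel \cite{N2} treats the top terms and poles for all types, and \cite{N3} gives closed formulas for further types. We know of no other proof of either theorem in this generality.

Both proofs in \cite{N1} begin with a Rodrigues formula (compare Clerc \cite{Cl} for tensor products). The first continues with the analytic continuation of Riesz integrals and a beta integral on the isotypic components of a tensor product. The second continues with iterated Laplace integrals, a differential equation for them involving the Bessel operator, the F-method, and the multiplicity-one theorem. We keep the Rodrigues formula, which we reprove, and need none of these later steps.

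In the first situation, the Cayley identity gives one of the three formulas of the theorem at once. The other two follow from a short calculation with the kernel $h(x,y)^{-\lambda}$ (Proposition~\ref{vandermonde}).

For the second situation, consider the example $\fp^+=\BC^n$, $\fp^+_2=\BC$, $F=x_2^k$, where $\det z=z_2^2+q(z_1)$ for a quadratic form $q$. With $N=\lambda+k-\frac n2$, the Rodrigues formula says that \eqref{aim} is a multiple of
\[
(\det z)^{k-N}\,\partial_{z_2}^{k}(\det z)^{N}.
\]
The difficulty is to absorb the factor in front. If $N\ge k$ is an integer, the classical symmetry between the associated Legendre functions $P_N^{m}$ and $P_N^{-m}$ shows that this is a multiple of
\[
\partial_{z_2}^{2N-k}(\det z)^{N},
\]
which can be expanded term by term. We show that in general this second formula is just the Rodrigues formula at the reflected parameter $\frac{2n}r-\lambda$, transported by the operator $\det(\partial)^{\lambda-n/r}$ of Bol's lemma \cite{B}, \cite[Theorem 6.4]{A}. Since \eqref{aim} is rational in $\lambda$, integer values of $\lambda-\frac nr$ suffice.

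The resulting relation between $\lambda=\frac nr+a$ and $\lambda=\frac nr-a$ is not new. It appears in \cite[Section~8]{N1} as a consequence of the main theorem (see also \cite{N2}), and is an analogue of the factorization identities of Juhl \cite{Ju} and Kobayashi--Speh \cite{KS}. The idea that such identities determine a family of operators is also familiar from \cite{Ju}. Our contribution is to prove the relation first and to deduce the main theorem from it.

The statement of the second theorem rests on \cite[Propositions 6.1 and 6.2]{N1}, proved there case by case and partly by appeal to Zhang \cite{Z}. We prove both uniformly, the latter by James' method \cite{Ja} of characterizing zonal polynomials through the Laplace--Beltrami operator. No result of \cite{N1} is used below.

The article is arranged as follows. Section~\ref{sec_prelim} collects the standard facts that we quote, and Section~\ref{sec_key} proves the identities on which everything depends. Sections~\ref{sec_nonsimple} and~\ref{sec_simple} prove the main theorems for non-simple and simple $\fp^+_2$ respectively.

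\section{Preliminaries}\label{sec_prelim}

General references for this section are \cite{FK}, \cite[Parts III and V]{FKKLR} and \cite{L}.

\subsection{Polynomials on Jordan triple systems}

Let $\fp^+$ be a simple Hermitian positive Jordan triple system with dual $\fp^-$ and Peirce multiplicity $d$. If $r=1$, we may assign any positive value to $d$. The pairing is normalized by $(c|\overline c)=1$ for primitive tripotents $c$. We write $Q$ for the quadratic map, $y^x$ for the quasi-inverse, and $\fp^+(c)_j$ $(j=0,1,2)$ for the Peirce spaces of a tripotent $c$. The generic norm satisfies the addition formula
\begin{equation}\label{addition}
h(x+w,y)=h(x,y)\,h(w,y^x).
\end{equation}

Let $\BZ^r_+$ be the set of non-increasing integer $r$-tuples, and $\BZ^r_{++}$ the subset with non-negative entries. We pad partitions with zeros when necessary, and write $\preceq$ for the dominance order between partitions of equal size. Put $\ul k_r:=(k,\dots,k)$, $\bm^\vee:=(m_r,\dots,m_1)$, and
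\[
\Gamma^d_r(\lambda+\bs):=(2\pi)^{dr(r-1)/4}\prod_{j=1}^r\Gamma\big(\lambda+s_j-\tfrac d2(j-1)\big),\qquad
(\lambda+\bs)_{\bm,d}:=\frac{\Gamma^d_r(\lambda+\bs+\bm)}{\Gamma^d_r(\lambda+\bs)}.
\]
Let $\tilde\Phi^d_\bm(t)$ be the Jack polynomials with parameter $2/d$, normalized by $\sum_\bm\tilde\Phi^d_\bm(t)={\rm e}^{\sum_j t_j}$. In any number of variables,
\begin{equation}\label{binomial}
\prod_j(1-t_j)^{-\lambda}=\sum_\bm(\lambda)_{\bm,d}\,\tilde\Phi^d_\bm(t),\qquad |t_j|<1.
\end{equation}

\begin{Theorem}[{Hua--Kostant--Schmid, Faraut--Kor\'anyi; \cite{FK0}, \cite[Part III]{FKKLR}}]\label{FKthm}\leavevmode
\begin{enumerate}
\item Under the structure group, $\cP(\fp^+)=\bigoplus_{\bm\in\BZ^r_{++}}\cP_\bm(\fp^+)$ with inequivalent irreducible summands. The space $\cP_\bm(\fp^+)$ is spanned by the polynomials $\Delta_\bm=\prod_j\Delta_j^{m_j-m_{j+1}}$, where the $\Delta_j$ are the principal minors of a varying Jordan frame.
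\item If $h(ux,y)=\prod_{j=1}^r(1-u\xi_j)$, then the reproducing kernel of $\cP_\bm(\fp^+)$ for the Fischer inner product is $K_\bm(x,y)=\tilde\Phi^d_\bm(\xi)$.
\item For $f\in\cP_\bm(\fp^+)$, we have $\langle f,{\rm e}^{(\cdot|\overline z)}\rangle_\lambda=f(z)/(\lambda)_{\bm,d}$.
\end{enumerate}
\end{Theorem}

Let $S_\lambda$ be the operator on polynomials and power series which multiplies $\cP_\bm(\fp^+)$ by $(\lambda)_{\bm,d}$, and let $T_\lambda:=S_\lambda^{-1}$. By the theorem and \eqref{binomial},
\begin{equation}\label{ST}
S_\lambda{\rm e}^{(\cdot|y)}=h(\cdot,y)^{-\lambda},\qquad \big\langle f,{\rm e}^{(\cdot|\overline z)}\big\rangle_\lambda=(T_\lambda f)(z).
\end{equation}
In particular \eqref{aim} is rational in $\lambda$. We regard a function on a subspace of $\fp^+$ as a function on $\fp^+$ through the orthogonal projection. The Peirce spaces $\fp^+(c)_2$ and $\fp^+(c)_0$ are simple with the same $d$, and their frames extend to frames of $\fp^+$. Hence
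\begin{equation}\label{embed}
\cP_\bm(\fp^+(c)_j)\subset\cP_\bm(\fp^+),\qquad j=0,2.
\end{equation}

We need three properties of Jack polynomials (\cite{St}, \cite[Chapter VI]{M}).
\begin{itemize}
\item[(J1)] The leading monomial of $\tilde\Phi^d_\bm$ is $t^\bm$, and only monomial symmetric polynomials with exponents $\preceq\bm$ occur in it.
\item[(J2)] We have $\square_d\tilde\Phi^d_\bm=\omega_d(\bm)\tilde\Phi^d_\bm$, where
\[
\square_d:=\sum_i t_i^2\frac{\partial^2}{\partial t_i^2}+d\sum_{i\ne j}\frac{t_it_j}{t_i-t_j}\frac{\partial}{\partial t_i},\qquad
\omega_d(\bm):=\sum_i m_i\big(m_i-1-d(i-1)\big).
\]
The function $\omega_d$ is strictly increasing for $\preceq$.
\item[(J3)] Suppose that $\tilde\Phi^d_\bk$ occurs in $\tilde\Phi^d_\bm\tilde\Phi^d_\bn$. Then $\bk\preceq\bm+\bn$. If $\bn=(l,0,\dots,0)$, then $k_1\ge m_1\ge k_2\ge m_2\ge\cdots$. If $\bn=\ul1_l$, then all entries of $\bk-\bm$ are $0$ or $1$ (Pieri rules).
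\end{itemize}
The conclusions of (J3) also hold whenever $\cP_\bk$ occurs in $\cP_\bm\cdot\cP_\bn$. Indeed, $(K_\bm K_\bn)(x,\overline y)=\sum_i g_i(x)\overline{g_i(y)}$, where the $g_i$ are the products of members of orthonormal bases of $\cP_\bm$ and $\cP_\bn$. Thus the functions $(K_\bm K_\bn)(\cdot,\overline y)$ span $\cP_\bm\cdot\cP_\bn$, and Theorem~\ref{FKthm}(2) applies.

\subsection{Jordan algebras}

Suppose that $\fp^+$ is of tube type. A maximal tripotent $e$ makes it a Jordan algebra with unit $e$, Euclidean real form $\fn^+$ and symmetric cone $\Omega$. We identify $\fp^-$ with $\fp^+$ by $Q(e)$. Then $Q$ becomes the quadratic representation $P$, the pairing becomes the trace form, $h$ is symmetric, and
\begin{equation}\label{deth}
\det(x+y)=\det(y)\,h(-x,y^{-1}),\qquad h(P(u)x,y)=h(x,P(u)y).
\end{equation}
Since $\frac nr=1+\frac d2(r-1)$, reversing the order of the factors gives
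\begin{equation}\label{reflect}
(\lambda+\bs)_{\ul j_r,d}=(-1)^{jr}\big(\tfrac nr-\lambda-j-\bs^\vee\big)_{\ul j_r,d}.
\end{equation}

The rule $\cP_{\bm+\ul j_r}=\det^j\cP_\bm$ defines $\cP_\bm$ for all $\bm\in\BZ^r_+$, and $\cP(\fp^+)[\det^{-1}]$ is the direct sum of these spaces. We put $\check f(x):=f(x^{-1})$. This maps $\cP_\bm$ onto $\cP_{-\bm^\vee}$, so
\begin{equation}\label{firstrow}
\det^j\check f\text{ is a polynomial}\iff f\in\textstyle\bigoplus_{m_1\le j}\cP_\bm.
\end{equation}
For $f\in\cP_\bm$, $w\in\Omega+\sqrt{-1}\fn^+$ and large $\Re\lambda$, Gindikin's formula \cite[Lemma XI.2.3]{FK} reads
\begin{equation}\label{gindikin}
\int_\Omega{\rm e}^{-(z|w)}f(z)\det(z)^{\lambda-\frac nr}\,{\rm d}z=\Gamma^d_r(\lambda+\bm)\check f(w)\det(w)^{-\lambda}.
\end{equation}

Let $x=x_{11}+x_{12}+x_{22}\in\Omega$ be the Peirce decomposition for an idempotent, and let $\det_{jj}$ be the determinants of the two diagonal blocks. The formulas of Schur and Jacobi (\cite[Section~VI.3 and Proposition VII.1.5]{FK}, \cite{MN}) are
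\begin{equation}\label{blocks}
\det(x)=\det_{11}(x_{11})\det_{22}\big(x_{22}-P(x_{12})x_{11}^{-1}\big),\qquad
\det_{22}\big((x^{-1})_{22}\big)=\frac{\det_{11}(x_{11})}{\det(x)}.
\end{equation}

Finally, let $M:=\sum_{\alpha,\beta}(P(x)e_\alpha|e_\beta)\partial_\alpha\partial_\beta$ for an orthonormal basis $\{e_\alpha\}$ of $\fn^+$. This operator commutes with the structure group, equals the Euclidean Laplacian at $x=e$, and acts on $\cP_\bm$ by the scalar $\omega_d(\bm)$ \cite[Section VI.4]{FK}.

\section{Key identities}\label{sec_key}

First suppose that $\fp^+$ is of tube type. For a polynomial $q$, define $q(\partial)$ by $q(\partial){\rm e}^{(z|w)}=q(w){\rm e}^{(z|w)}$. For $f=\sum_\bm f_\bm\in\cP(\fp^+)[\det^{-1}]$ with $f_\bm\in\cP_\bm$, define a function on $\Omega$ by
\[
\cL_\lambda f:=\det^{\lambda-\frac nr}\sum_\bm\frac{f_\bm}{\Gamma^d_r(\lambda+\bm)}.
\]
It is entire in $\lambda$, and $\cL_\lambda(\det^jf)=\cL_{\lambda+j}f$ for $j\in\BZ$. If $f$ is a polynomial and $\Re\lambda>\frac nr-1$, then
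\begin{equation}\label{TL}
T_\lambda f=\Gamma^d_r(\lambda)\det^{\frac nr-\lambda}\cL_\lambda f.
\end{equation}
The next proposition is a form of \cite[Theorem 4.1]{N1} that is valid for every $\lambda$.

\begin{Proposition}\label{symbol}
For $q\in\cP(\fp^+)$, $f\in\cP(\fp^+)[\det^{-1}]$ and $\lambda\in\BC$, we have $q(\partial)\cL_\lambda f=\cL_\lambda(\check qf)$.
\end{Proposition}

\begin{proof}
Both sides are entire in $\lambda$, so we may take $\Re\lambda$ large. Then $\cL_\lambda f$ vanishes to high order on the boundary of $\Omega$, and by \eqref{gindikin} its Laplace transform is $\check f\det^{-\lambda}$. Integration by parts shows that both sides have the Laplace transform $q\check f\det^{-\lambda}$.
\end{proof}

\begin{Corollary}\label{three}
Let $\lambda,\alpha\in\BC$ and $a,j,\kappa\in\BZ_{\ge0}$.
\begin{enumerate}
\item {\rm(Rodrigues formula)} If $q$ is a polynomial and $f\in\cP_\bl$, then
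\begin{equation}\label{rodrigues}
\cL_\lambda(\det^\kappa\check q\,f)=\frac{1}{\Gamma^d_r(\lambda+\kappa+\bl)}\,q(\partial)\big(\det^{\lambda+\kappa-\frac nr}f\big).
\end{equation}
\item {\rm(Cayley identity)} If $g\in\cP_\bn$ with $\bn\in\BZ^r_+$, then
\begin{align}
\det(\partial)^j\big(\det^{\lambda+j-\frac nr}g\big)&=(\lambda+\bn)_{\ul j_r,d}\det^{\lambda-\frac nr}g,\label{cayley1}\\
\det(\partial)^j\big(\det^{-\alpha}\check g\big)&=(-1)^{jr}(\alpha+\bn)_{\ul j_r,d}\det^{-\alpha-j}\check g.\label{cayley2}
\end{align}
\item {\rm(Bol's identity)} If $f$ is a polynomial, then
\begin{equation}\label{bol}
\cL_{\frac nr+a}\big(\det(\partial)^af\big)=\det^a\,\cL_{\frac nr-a}f.
\end{equation}
\end{enumerate}
\end{Corollary}

\begin{proof}
(1) The left hand side is $\cL_{\lambda+\kappa}(\check qf)=q(\partial)\cL_{\lambda+\kappa}f$.

(2) Taking $q=\det^j$ and $\kappa=j$ in (1) gives \eqref{cayley1} for generic $\lambda$, hence for all $\lambda$. Applying it to $\check g\in\cP_{-\bn^\vee}$ and using \eqref{reflect} gives \eqref{cayley2}.

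(3) Let $f\in\cP_\bm$ with $\bm\in\BZ^r_{++}$, and put $\gamma:=\Gamma^d_r(\frac nr+\bm)$, so that $f=\gamma\cL_{n/r}f$. By Proposition~\ref{symbol}, $g:=\det(\partial)^af=\gamma\cL_{n/r-a}f$. This lies in $\cP_{\bm-\ul a_r}$, so $\cL_{n/r+a}\,g=\gamma^{-1}\det^ag$ by definition.
\end{proof}

Now we drop the tube type assumption. For $f\in\cP(\fp^+)$, define $\tilde f_{\bm,\bn}\in\cP_\bm(\fp^+)\otimes\cP_\bn(\fp^+)$ by
\begin{equation}\label{fmn}
f(x+y)=\sum_{\bm,\bn}\tilde f_{\bm,\bn}(x,y).
\end{equation}
The following identities are obtained in \cite[Proposition 5.2]{N1} by evaluating an integral in three ways.

\begin{Proposition}\label{vandermonde}
Let $f\in\cP_\bl(\fp^+)$ and $a,z\in\fp^+$. As rational functions of $\mu$ and $\nu$,
\begin{align*}
\sum_{\bm,\bn}\frac{(\nu)_{\bn,d}}{(\mu+\nu)_{\bn,d}}\tilde f_{\bm,\bn}(a,z-a)
&=\frac1{(\mu+\nu)_{\bl,d}}\sum_{\bm,\bn}(\mu)_{\bm,d}(\nu)_{\bn,d}\tilde f_{\bm,\bn}(a,z)\\
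&=\sum_{\bm,\bn}\frac{(\mu)_{\bm,d}}{(\mu+\nu)_{\bm,d}}\tilde f_{\bm,\bn}(a-z,z).
\end{align*}
\end{Proposition}

\begin{proof}
The middle expression is unchanged when $(\mu,a)$ and $(\nu,z)$ are interchanged, so only the first equality needs proof. With superscripts indicating the variable acted on, it reads
\[
S^w_\nu T^w_{\mu+\nu}\big[(S_{\mu+\nu}f)(a+w)\big]=\big[S^a_\mu S^z_\nu f(a+z)\big]_{z=a+w}.
\]
Both sides are linear in $f$ and preserve the total degree. Hence it suffices to test the power series $f={\rm e}^{(\cdot|y)}$, whose homogeneous parts span $\cP(\fp^+)$ as $y$ varies. By \eqref{ST} and \eqref{addition}, the left hand side is
\begin{align*}
S^w_\nu T^w_{\mu+\nu}\big[h(a,y)^{-\mu-\nu}h(w,y^a)^{-\mu-\nu}\big]&=h(a,y)^{-\mu-\nu}h(w,y^a)^{-\nu}\\
&=h(a,y)^{-\mu}h(a+w,y)^{-\nu}.
\end{align*}
By \eqref{ST}, this is the right hand side.
\end{proof}

\section{Computation for non-simple $\fp^+_2$}\label{sec_nonsimple}

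Let $e'\in\fp^+$ be a tripotent of rank $r'$ with $0<r'<r$, and put $r'':=r-r'$,
\[
\fp^+_{11}:=\fp^+(e')_2,\qquad \fp^+_{12}:=\fp^+(e')_1,\qquad \fp^+_{22}:=\fp^+(e')_0.
\]
All the decompositions $\fp^+_1=\fp^+_{12}$, $\fp^+_2=\fp^+_{11}\oplus\fp^+_{22}$ of \cite[Section 5]{N1} with $\fp^+_{11}$ of tube type have this form. Neither $\fp^+$ nor $\fp^+_{22}$ need be of tube type. Let $\det_{11}$ be the determinant of the Jordan algebra $\fp^+_{11}$, and let ${}^tz_{11}^{-1}:=Q(z_{11})^{-1}z_{11}\in\fp^-_{11}$.

\begin{Theorem}[{\cite[Theorem 5.1]{N1}}]\label{main1}
Let $\Re\lambda>p-1$, $k\in\BZ_{\ge0}$, $\bl\in\BZ^{r''}_{++}$ and $f\in\cP_\bl(\fp^+_{22})$, and define $\tilde f_{\bm,\bn}$ by \eqref{fmn} on $\fp^+_{22}$. Put $\lambda':=\lambda-\frac d2r'$ and $a:=Q(z_{12})\,{}^tz_{11}^{-1}$. Then
\begin{align*}
&\big\langle\det_{11}(x_{11})^kf(x_{22}),{\rm e}^{(x|\overline z)}\big\rangle_{\lambda,x}\\
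&\qquad=\frac{(\lambda')_{\ul k_{r''},d}}{(\lambda)_{\ul k_r+\bl,d}}\det_{11}(z_{11})^k\sum_{\bm,\bn}\frac{(-k)_{\bm,d}}{(\lambda')_{\bm,d}}\tilde f_{\bm,\bn}(a-z_{22},z_{22})\\
&\qquad=\frac{(\lambda')_{\ul k_{r''},d}}{(\lambda)_{\ul k_r+\bl,d}}\det_{11}(z_{11})^k\sum_{\bm,\bn}\frac{(\lambda'+k)_{\bn,d}}{(\lambda')_{\bn,d}}\tilde f_{\bm,\bn}(a,z_{22}-a)\\
&\qquad=\frac{(\lambda')_{\ul k_{r''},d}}{(\lambda)_{\ul k_r+\bl,d}(\lambda')_{\bl,d}}\det_{11}(z_{11})^k\sum_{\bm,\bn}(-k)_{\bm,d}(\lambda'+k)_{\bn,d}\tilde f_{\bm,\bn}(a,z_{22}).
\end{align*}
\end{Theorem}

\begin{proof}
The three right hand sides agree by Proposition~\ref{vandermonde} for $\fp^+_{22}$, with $(\mu,\nu)=(-k,\lambda'+k)$. We prove that the second one equals $T_\lambda(\det_{11}^kf)(z)$.

We may assume that $\fp^+$ is of tube type. Indeed, by Theorem~\ref{FKthm}(1) it suffices to take $f=\Delta_\bl$ for a frame of $\fp^+_{22}$. Let $e''$ be the sum of this frame, and let $z\mapsto z'$ be the projection onto $\fp^+(e'+e'')_2$. This subsystem is of tube type and has the same $r'$, $r''$ and $d$. By \eqref{embed}, passing to it changes neither $T_\lambda(\det_{11}^kf)$ nor $\tilde f_{\bm,\bn}$, and the Peirce rules give $a'=Q(z'_{12})\,{}^tz_{11}^{-1}$.

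Both sides are rational in $z$, so we may also assume $z\in\Omega$. For $q=\det_{22}^k$, \eqref{blocks} gives $\det^k\check q=\det_{11}^k$, and $f\in\cP_\bl(\fp^+)$ by \eqref{embed}. Put $w:=z_{22}-a$ and $n'':=\dim\fp^+_{22}$. Then $\det(z)=\det_{11}(z_{11})\det_{22}(w)$ and $\lambda-\frac nr=\lambda'-\frac{n''}{r''}$. Hence \eqref{TL} and \eqref{rodrigues} give
\[
T_\lambda(\det_{11}^kf)(z)=\frac{\det_{11}(z_{11})^k}{(\lambda)_{\ul k_r+\bl,d}}\det_{22}(w)^{\frac{n''}{r''}-\lambda'}\det_{22}(\partial_w)^k\Big[\det_{22}(w)^{\lambda'+k-\frac{n''}{r''}}f(a+w)\Big].
\]
Expand $f(a+w)$ by \eqref{fmn} and apply \eqref{cayley1} on $\fp^+_{22}$. The powers of $\det_{22}(w)$ cancel, and $\tilde f_{\bm,\bn}(a,w)$ acquires the factor
\[
(\lambda'+\bn)_{\ul k_{r''},d}=(\lambda')_{\ul k_{r''},d}\frac{(\lambda'+k)_{\bn,d}}{(\lambda')_{\bn,d}}.\qedhere
\]
\end{proof}

\section{Computation for simple $\fp^+_2$}\label{sec_simple}

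In this section $\fp^+$ and $\fp^+_2\ne\fp^+$ are simple and of tube type. Objects attached to $\fp^+_2$ carry the subscript $2$, and $\ep$ (written $\ep_2$ in \cite{N1}) is defined by $(x|y)=\ep(x|y)_2$ on $\fp^+_2$. The cases covered by \cite[Theorem 6.3]{N1} are the following, with $r\ge2$.
\[
\begin{array}{ll|ccccc}
\fp^+&\fp^+_2&r&r_2&d&d_2&\ep\\ \hline
\BC^n&\BC^{n''}\ (n''\ge3)&2&2&n-2&n''-2&1\\
\Skew(2r,\BC)&M(r,\BC)&r&r&4&2&1\\
M(r,\BC)&\Sym(r,\BC)&r&r&2&1&1\\
\Herm(3,\BO)^\BC&\Skew(6,\BC)&3&3&8&4&1\\
\BC^n&\BC&2&1&n-2&\text{--}&2\\
\Sym(2s,\BC)&M(s,\BC)&2s&s&1&2&2\\
M(2s,\BC)&\Skew(2s,\BC)&2s&s&2&4&2
\end{array}
\]
We put $d_2:=2d$ in the fifth row. From this table we use only the following relations:
\begin{equation}\label{numbers}
r=\ep r_2;\qquad \text{if }\ep=1,\text{ then }d>d_2,\text{ and }d=2d_2\text{ or }r=2;\qquad \text{if }\ep=2,\text{ then }d_2=2d.
\end{equation}

\subsection{Preliminaries for main theorem}

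A primitive tripotent of $\fp^+_2$ has rank $\ep$ in $\fp^+$. Thus a maximal tripotent $e$ of $\fp^+_2$ is maximal in $\fp^+$, and we take it as the unit. Then $\theta:=-\sigma$ is a Jordan algebra automorphism, $x_2=\frac12(x+\theta x)$, and $\det(x_2)=\det_2(x_2)^\ep$. We put
\[
\delta(x):=\det_2(x_2),\qquad\text{so that}\qquad \delta(\partial)=\det_2\Big(\frac1\ep\frac{\partial}{\partial z_2}\Big),
\]
where $\frac\partial{\partial z_2}$ is normalized by $(\cdot|\cdot)_2$. Let $s:=\lfloor r/2\rfloor$. For $\bm\in\BZ^s_{++}$ and a fixed integer $l\ge0$, define $\hat\bm,\bb\in\BZ^{r_2}_{++}$ by
\[
\begin{array}{lll}
\hat\bm:=(m_1,m_1,\dots,m_s,m_s(,0)),&\bb:=(l,0,\dots,0)&\text{if }\ep=1,\\[2pt]
\hat\bm:=2\bm,&\bb:=\ul1_l\quad(l<r_2)&\text{if }\ep=2.
\end{array}
\]
Here and below, an entry in parentheses is present only for odd $r$.

\begin{Lemma}\label{inversion}
We have $\det^{2/\ep}\check\delta=\delta$ and $\cP_\bb(\fp^+_2)\subset\cP_\bb(\fp^+)$.
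\end{Lemma}

\begin{proof}
By \eqref{deth}, $\det(x^{-1}+y^{-1})=\det(x+y)/(\det(x)\det(y))$. Taking $y=\theta x$ gives $\check\delta^\ep=\delta^\ep\det^{-2}$. All these functions are positive on $\Omega$, so the first claim follows.

For the second claim, consider $\Delta_\bb$ for a frame of $\fp^+_2$. If $\ep=1$, it is $(x|\overline c)^l$ for a tripotent $c$ which is primitive in $\fp^+$ as well. If $\ep=2$, it is the polynomial $\delta$ of the pair $\fp^+(c)_2\supset\fp^+_2(c)_2$, where $c$ has rank $l$ in $\fp^+_2$. By the first claim for this pair and \eqref{firstrow}, it involves only partitions with $m_1\le1$. As its degree is $l$, it lies in $\cP_{\ul1_l}(\fp^+(c)_2)\subset\cP_{\ul1_l}(\fp^+)$.
\end{proof}

Let $z_1\in\fp^+_1$ and $w\in\fp^+_2$. Since $h$ is $\theta$-invariant, $h(uz_1,w)$ is even in $u$, and we can write
\[
h(uz_1,w)=\prod_{j=1}^s(1-u^2t_j),\qquad \phi_\bm(z_1,w):=\tilde\Phi^d_\bm(t_1,\dots,t_s).
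\]
Because $h(x,y)h(-x,y)=h(x,P(y)x)$, the $t_j$ are the roots of $t^sh(t^{-1}z_1,P(w)z_1)^{1/2}$. Thus $\phi_\bm$ is the polynomial denoted by $\tilde\Phi_\bm^{\fp^+_1,\fp^-_2}$ in \cite{N1}. It has degree $2|\bm|$ in each variable.

\begin{Proposition}\label{type}
For every $z_1\in\fp^+_1$, we have $\phi_\bm(z_1,\cdot)\in\cP_{\hat\bm}(\fp^+_2)$.
\end{Proposition}

\begin{proof}
The function $\det_2(w)^\ep h(z_1,w^{-1})=\det(w-z_1)$ is a polynomial in $w$. By \eqref{firstrow}, $h(z_1,\cdot)$ involves only $\cP_\bn(\fp^+_2)$ with $n_1\le\ep$. Its part of degree $2j$ is, up to sign, the elementary symmetric polynomial $E_j(t)$, which therefore involves only $\bn\preceq\widehat{\ul1_j}$. By (J1), $\phi_\bm$ is a linear combination of the products $\prod_jE_j^{k_j-k_{j+1}}$ with $\bk\preceq\bm$. By (J3), it involves only $\bn\preceq\hat\bm$. Since $\omega_{d_2}$ is strictly increasing, it now suffices to prove
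\begin{equation}\label{eigen}
M_2\phi_\bm=\omega_{d_2}(\hat\bm)\phi_\bm,
\end{equation}
where $M_2$ is the operator $M$ of $\fp^+_2$, acting on $w$. Both sides are polynomials invariant under $(z_1,w)\mapsto(P(u)^{-1}z_1,P(u)w)$ for invertible $u\in\fp^+_2$. So we may take $w=e$ and $z_1$ generic in $\fn^+\cap\fp^+_1$.

Put $\eta:=d_2+1$ if $\ep=1$, and $\eta:=0$ if $\ep=2$. If an idempotent $c\in\fn^+_2$ has rank $2$ in $\fn^+$, then
\[
\dim\fp^+_2(c)_2=\eta+1<d+2=\dim\fp^+(c)_2.
\]
Hence $\fp^+(c)_2$ contains a non-zero element of $\fn^+\cap\fp^+_1$, necessarily of trace zero. Combining such elements for $s$ orthogonal idempotents $c$, we see that a generic $z_1$ has $r$ distinct eigenvalues. Its spectral decomposition is then
\[
z_1=\sum_i\xi_ic_i,\qquad i\in\{\pm1,\dots,\pm s(,0)\},\qquad \xi_{-i}=-\xi_i,\quad \theta c_i=c_{-i}.
\]

For small $v\in\fn^+_2$, define $\xi_i(v)$ near $\xi_i$ by $h(z_1/\zeta,e+v)=\prod_i(1-\xi_i(v)/\zeta)$, so that $t_i=\xi_i(v)^2$ for $i>0$. By \eqref{addition}, with $y:=\sum_i\frac{\xi_i}{\zeta-\xi_i}c_i$,
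\[
\log h(z_1/\zeta,e+v)-\log h(z_1/\zeta,e)=\log h(v,y)=-(y|v)-\tfrac12(P(y)v|v)+O(|v|^3).
\]
Let $v_{ij}$ be the Peirce components of $v$ for the frame $\{c_i\}$. Comparing residues at $\zeta=\xi_i$, order by order in $v$, we get
\[
\xi_i(v)=\xi_i+\xi_i(c_i|v)+\frac12\sum_{j\ne i}\frac{\xi_i\xi_j}{\xi_i-\xi_j}|v_{ij}|^2+O(|v|^3).
\]

Let $\nabla$ be the gradient on $\fn^+_2$ for the metric $(\cdot|\cdot)$, so that $M_2=\ep\nabla^2$ at $e$. Let $i>0$. We have $\nabla(c_i|v)=\frac12(c_i+c_{-i})$. For $j\ne\pm i$, $\theta$ maps the $(i,j)$ Peirce space to an orthogonal one, so $\nabla^2|v_{ij}|^2=d$. The $\theta$-fixed part of the $(i,-i)$ space has dimension $\eta$, so $\nabla^2|v_{i,-i}|^2=2\eta$. Therefore, at $v=0$ and for $1\le i,j\le s$,
\[
(\nabla t_i|\nabla t_j)=\begin{cases}2t_i^2,&i=j,\\0,&i\ne j,\end{cases}\qquad
\nabla^2t_i=2d\sum_{j\ne i}\frac{t_it_j}{t_i-t_j}+(1-\eta)t_i.
\]
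By the chain rule and (J2),
\[
M_2\phi_\bm=\ep\Big(2\square_d+(1-\eta)\sum_it_i\frac\partial{\partial t_i}\Big)\tilde\Phi^d_\bm
=\ep\big(2\omega_d(\bm)+(1-\eta)|\bm|\big)\phi_\bm.
\]
On the other hand, \eqref{numbers} gives $\omega_{d_2}(\hat\bm)=2\omega_d(\bm)-d_2|\bm|$ for $\ep=1$, and $\omega_{d_2}(\hat\bm)=4\omega_d(\bm)+2|\bm|$ for $\ep=2$. This proves \eqref{eigen}.
\end{proof}

Now let $f\in\cP_\bb(\fp^+_2)$. After the inversion $w\mapsto w^{-1}$, the function $\phi_\bm(z_1,w)f(w^{-1})$ lies in $\cP_{-\hat\bm^\vee}\cdot\cP_\bb$. The Pieri rules (J3), shifted by a power of $\det_2$, show that it involves only $\cP_\bn(\fp^+_2)$ with
\[
\begin{array}{ll}
\hat m_1\ge n_1\ge\hat m_2\ge n_2\ge\cdots\ge\hat m_r\ge n_r&\text{if }\ep=1,\\[2pt]
\hat\bm-\bn\in\{0,1\}^{r_2}&\text{if }\ep=2,
\end{array}
\]
and $|\bn|=2|\bm|-l$. In both cases the entries of $\bn+\bb^\vee$ are non-negative. We thus obtain the decomposition used in \cite{N1},
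\begin{equation}\label{Fml}
\phi_\bm(z_1,w)f(w^{-1})=\sum_{|\bl|=l}F_{\bm,\bl}[f](z_1,w),\qquad F_{\bm,\bl}[f](z_1,\cdot)\in\cP_\bn(\fp^+_2),
\end{equation}
where
\[
\begin{array}{lll}
\bl\in(\BZ_{\ge0})^{\lceil r/2\rceil},&\bn=(m_1,m_1-l_1,\dots,m_s,m_s-l_s(,-l_{s+1}))&\text{if }\ep=1,\\[2pt]
\bl\in\{0,1\}^{r_2},&\bn=2\bm-\bl&\text{if }\ep=2.
\end{array}
\]
We only consider pairs $(\bm,\bl)$ for which $F_{\bm,\bl}[f]\ne0$.

\subsection{Main theorem}

Define polynomials in $\mu$ by
\[
\beta_{\bm,\bl}(\mu):=\begin{cases}
\big(\mu-\frac{d_2}2-(\ul0_{s-1},l)\big)_{\bm-\bl+(\ul0_{s-1},l),d},&\ep=1,\ r\text{ even},\\[4pt]
\big(\mu-\frac{d_2}2\big)_{\bm-(l_1,\dots,l_s),d}\,\big(\mu-\frac{d_2}2(r-1)-l\big)_{l-l_{s+1}},&\ep=1,\ r\text{ odd},\\[4pt]
\big(\mu+\frac12-\bb^\vee\big)_{\bm-\bl+\bb^\vee,d},&\ep=2.
\end{cases}
\]
The hypergeometric series of \cite[Section 6.2]{N1} is
\[
\FF{\nu}{\mu}:=\det_2(z_2)^{-\ep\nu}\sum_{\bm,\bl}\frac{(\nu)_{\bm,d}\,\beta_{\bm,\bl}(\nu)}{\beta_{\bm,\bl}(\mu)}F_{\bm,\bl}[f](z_1,z_2^{-1}).
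\]
It is summed as a power series in $z_1$, and its value at $z_1=0$ is $\det_2(z_2)^{-\ep\nu}f(z_2)$. When $\mu$ and $\nu$ depend on one parameter, each coefficient is read as a rational function of that parameter.

\begin{Theorem}[{\cite[Theorem 6.3]{N1}}]\label{main2}
Let $\Re\lambda>\frac{2n}r-1$, $k\in\BZ_{\ge0}$ and $f\in\cP_\bb(\fp^+_2)$. Put $\kappa:=\frac{2k}\ep$ and $\mu:=-\lambda-\kappa+\frac nr$. Then for $z=z_1+z_2\in\Omega$,
\begin{align*}
&\big\langle\det_2(x_2)^kf(x_2),{\rm e}^{(x|\overline z)}\big\rangle_{\lambda,x}\\
&\qquad=\frac1{(\lambda)_{\ul\kappa_r+\bb,d}}\det(z)^{-\lambda+\frac nr}\det_2\Big(\frac1\ep\frac\partial{\partial z_2}\Big)^k\det(z)^{\lambda+\kappa-\frac nr}f(z_2)\\
&\qquad=C(\lambda)\det(z)^{-\lambda+\frac nr}\FF{\mu+k/\ep}{\mu}
=C(\lambda)\FF{-k/\ep}{\mu},
\end{align*}
where
\begin{equation}\label{const}
C(\lambda):=\frac{\big(\ep(\lambda-\frac nr)+\frac{n_2}{r_2}+k+\bb\big)_{\ul k_{r_2},d_2}}{\ep^{kr_2}(\lambda)_{\ul\kappa_r+\bb,d}}.
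\end{equation}
\end{Theorem}

In Remark~\ref{reduced} we check that \eqref{const} is the constant of \cite{N1}. Both series in the theorem come from the following expansion, applied with two different values of $j$.

\begin{Lemma}\label{expand}
For $j\in\BZ_{\ge0}$, $\mu\in\BC$ and $z\in\Omega$,
\[
\delta(\partial)^j\big(\det^{-\mu}f\big)(z)=(-\ep)^{-jr_2}(\ep\mu-\bb^\vee)_{\ul j_{r_2},d_2}\FF{\mu+j/\ep}{\mu}.
\]
Here the scalar factor is multiplied into each coefficient, and the resulting coefficients are polynomials in $\mu$.
\end{Lemma}

\begin{proof}
By \eqref{deth}, $\det(z)=\det_2(z_2)^\ep\prod_i(1-t_i)$, where the $t_i$ belong to $(z_1,z_2^{-1})$. Since $z_2\pm z_1\in\Omega$, the eigenvalues of $P(z_2^{-1/2})z_1$ lie in $(-1,1)$, so $0\le t_i<1$. By \eqref{binomial} and \eqref{Fml},
\[
\det(z)^{-\mu}f(z_2)=\sum_{\bm,\bl}(\mu)_{\bm,d}\det_2(z_2)^{-\ep\mu}F_{\bm,\bl}[f](z_1,z_2^{-1}).
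\]
This power series in $z_1$ converges locally uniformly in a complex neighbourhood of $\Omega$, so we may differentiate termwise. By \eqref{cayley2} on $\fp^+_2$, the operator $\delta(\partial)^j$ multiplies the $(\bm,\bl)$ term by $(-\ep)^{-jr_2}(\ep\mu+\bn)_{\ul j_{r_2},d_2}\det_2(z_2)^{-j}$.

Put $\gamma(\alpha):=(\alpha-\bb^\vee)_{\bn+\bb^\vee,d_2}$. Then
\[
(\alpha+\bn)_{\ul j_{r_2},d_2}\,\gamma(\alpha)=(\alpha-\bb^\vee)_{\ul j_{r_2},d_2}\,\gamma(\alpha+j),\qquad
\gamma(\ep\mu)=\ep^{2|\bm|}(\mu)_{\bm,d}\,\beta_{\bm,\bl}(\mu).
\]
In the first identity both sides equal $\Gamma^{d_2}_{r_2}(\alpha+j+\bn)/\Gamma^{d_2}_{r_2}(\alpha-\bb^\vee)$. The second uses \eqref{numbers}. For $\ep=1$, the rows $1,3,\dots,2s-1$ of $\gamma(\mu)$ give $(\mu)_{\bm,d}$ and the other rows give $\beta_{\bm,\bl}(\mu)$. For $\ep=2$, apply to each row the duplication formula
\[
(2x-i)_{2m-i'+i}=2^{2m-i'+i}(x)_m\big(x+\tfrac12-i\big)_{m-i'+i},\qquad i,i'\in\{0,1\}.
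\]
Taking $\alpha=\ep\mu$ and $\nu=\mu+j/\ep$, we conclude that
\[
(\mu)_{\bm,d}(\ep\mu+\bn)_{\ul j_{r_2},d_2}=(\ep\mu-\bb^\vee)_{\ul j_{r_2},d_2}\frac{(\nu)_{\bm,d}\,\beta_{\bm,\bl}(\nu)}{\beta_{\bm,\bl}(\mu)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemma~\ref{inversion}, we may apply \eqref{rodrigues} with $q=\delta^k$. For all $\lambda\in\BC$ and $k\in\BZ_{\ge0}$, this gives
\begin{equation}\label{rod2}
\cL_\lambda(\delta^kf)=\frac1{\Gamma^d_r(\lambda+\frac{2k}\ep+\bb)}\,\delta(\partial)^k\big(\det^{\lambda+\frac{2k}\ep-\frac nr}f\big).
\end{equation}
By \eqref{TL}, this is the first equality of the theorem. The second follows from Lemma~\ref{expand} with $j=k$, the constant being put into the form \eqref{const} by \eqref{reflect}. In particular,
\begin{equation}\label{top}
T_\lambda(\delta^kf)\big|_{z_1=0}=C(\lambda)\,\delta^kf.
\end{equation}

For the third equality, first let $\lambda=\frac nr+a$ with $a$ a large integer, so that $\mu=-a-\kappa$. Put $k':=k+\ep a$. On functions of $z_2$ alone, $\det(\partial)$ acts as $\delta(\partial)^\ep$. Hence \eqref{cayley1} on $\fp^+_2$ gives
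\[
\det(\partial)^a(\delta^{k'}f)=\ep^{-\ep ar_2}\big(\tfrac{n_2}{r_2}+k+\bb\big)_{\ul{\ep a}_{r_2},d_2}\,\delta^kf,
\]
and the constant is positive. We now use \eqref{TL}, Bol's identity \eqref{bol}, and \eqref{rod2} with $(\lambda,k)$ replaced by $(\frac nr-a,k')$. Writing $\doteq$ for equality up to a non-zero constant, we obtain the second Rodrigues formula
\begin{equation}\label{second}
T_\lambda(\delta^kf)\doteq\det^{-a}\cL_{\frac nr+a}\big(\det(\partial)^a(\delta^{k'}f)\big)=\cL_{\frac nr-a}(\delta^{k'}f)\doteq\delta(\partial)^{k'}\big(\det^{-\mu}f\big).
\end{equation}

Fix $N$, and discard all terms of degree greater than $2N$ in $z_1$. Only finitely many pairs $(\bm,\bl)$ remain, and for large $a$ none of their $\beta_{\bm,\bl}(\mu)$ vanishes. Since $\mu+k'/\ep=-k/\ep$, Lemma~\ref{expand} with $j=k'$ shows that \eqref{second} is a constant multiple of
\[
\FF{-k/\ep}{\mu}.
\]
By \eqref{top}, the constant is $C(\lambda)$. Thus the truncated identity holds for infinitely many $\lambda$. Both sides are rational in $\lambda$, so it holds identically. As $N$ was arbitrary, the theorem follows.
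\end{proof}

\begin{Remark}\label{reduced}
The constant in \cite{N1} is \eqref{const} with common factors cancelled. Put $x_i:=\lambda-\frac d2(i-1)$, so that $(\lambda)_{\ul\kappa_r+\bb,d}=\prod_{i=1}^r(x_i)_{\kappa+b_i}$.

Let $\ep=1$. By \eqref{numbers}, the $i$-th row of the numerator is $(x_{(r+i)/2}+k+b_i)_k$ if $r+i$ is even, and $(x_{(r+i+1)/2}+k+b_i+\frac{d_2}2)_k$ otherwise. The rows of the first kind simplify by
\[
\frac{(x+k+b)_k}{(x)_{2k}}=\frac{(x+\max\{2k,k+b\})_{\min\{k,b\}}}{(x)_{\min\{2k,k+b\}}}.
\]
Hence
\[
C(\lambda)=\begin{cases}
\dfrac{\big(\lambda+k-\frac d2s+\frac{d_2}2+(l,\ul0_{s-1})\big)_{\ul k_s,d}}{(\lambda)_{(2k+l,\ul{2k}_{s-1},\ul k_s),d}},&r=2s,\\[16pt]
\dfrac{\big(\lambda-\frac d2s+\max\{2k,k+l\}\big)_{\min\{k,l\}}\big(\lambda+k-\frac d2(s+1)+\frac{d_2}2\big)_{\ul k_s,d}}{(\lambda)_{(2k+l,\ul{2k}_{s-1},\min\{2k,k+l\},\ul k_s),d}},&r=2s+1.
\end{cases}
\]

Let $\ep=2$. The $i$-th row of the numerator is $(2x_{r_2+i}+k-1+b_i)_k$, and
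\[
\frac{(2x+k)_k}{2^k(x)_k}=\frac{(x+\lfloor k/2\rfloor+\frac12)_{\lceil k/2\rceil}}{(x)_{\lceil k/2\rceil}},\qquad
\frac{(2x+k-1)_k}{2^k(x)_k}=\frac{(x+\lceil k/2\rceil-\frac12)_{\lfloor k/2\rfloor}}{(x)_{\lfloor k/2\rfloor}}.
\]
Hence
\[
C(\lambda)=\frac{\big(\lambda-\frac d2r_2+\big(\ul{\lfloor k/2\rfloor+\frac12}_{\,l},\ul{\lceil k/2\rceil-\frac12}_{\,r_2-l}\big)\big)_{(\ul{\lceil k/2\rceil}_l,\ul{\lfloor k/2\rfloor}_{r_2-l}),d}}
{(\lambda)_{(\ul{k+1}_l,\ul k_{r_2-l},\ul{\lceil k/2\rceil}_l,\ul{\lfloor k/2\rfloor}_{r_2-l}),d}}.
\]
These are the constants $C^{r_2}_1(\lambda,k,l)$ and $C^{r_2}_2(\lambda,k,l)$ of \cite[Theorem 6.3]{N1}.
\end{Remark}

\end{document}
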